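\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\co}{\colon\thinspace}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\type}[1]{\textup{\textsc{(#1)}}}

\begin{document}
\title[Sharp bounds for maps on $3$-manifolds]
{Sharp bounds for stable maps on $3$-manifolds given by surgery}
\author{Claude}
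\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the result of Dehn surgery along a nontrivial link $L\subset S^3$. We construct a fold map from $M$ to the plane whose singular value set has at most $\crs(L)-2$ double points, none of them a simple crossing, and we prove that the coefficient of $\crs(L)$ cannot be lowered. For integral surgeries we also construct a fold map with linearly many double points, whose singular set consists of two circles and whose fibers have at most two components.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of a stable map from a closed orientable $3$-manifold $M$ to the plane form a curve with finitely many cusps and double points. A surgery presentation of $M$ gives another plane curve, the diagram of the surgery link. In this paper we compare the numbers of double points of these two curves.

Lower bounds for the first number were found by Costantino and Thurston \cite{CT} and by Gromov \cite{Gr09}. Upper bounds in terms of a surgery diagram are due to Kalm\'ar and Stipsicz \cite{KS}, and one of them was improved by Ishikawa and Koda \cite{IK}. Constructions starting from two-bridge or braid presentations appear in \cite{IcK, Ka25, Ka26}. To state these results and ours, we recall the terminology of \cite{KS}.

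\begin{defn}
Let $F\co M\to\R^2$ be a stable map. Its \emph{Stein factorization} $W_F$ is the $2$-complex whose points are the components of the fibers of $F$, and $q_F\co M\to W_F$ is the quotient map. A singular fiber component has type \type{a}, \type{b} or \type{c} if its only singular point is a definite fold, an indefinite fold or a cusp, respectively. Otherwise it contains two indefinite fold points and is called a \emph{non-simple singularity}. Over the four adjacent quadrants it then resolves into $1,2,3,2$ circles (type \type{d}) or into $1,2,1,2$ circles (type \type{e}), see \cite{Le}. The other double points of the singular value set are \emph{simple crossings}. A \emph{fold map} is a stable map without cusps.

We write ${\rm s}(F)$ and ${\rm ns}(F)$ for the numbers of simple crossings and of non-simple singularities, ${\rm d}(F)={\rm s}(F)+{\rm ns}(F)$ for the number of all double points, and ${\rm cf}(F)$ for the largest number of components of a fiber.
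\end{defn}

Let $L$ be a link with ${\rm n}(L)$ components and crossing number $\crs(L)$. Let $\overline L$ be a diagram of $L$ with $\crs(\overline L)$ crossings and with $t$ tangencies to a generic direction. For every integral surgery along $L$, \cite[Theorem~1.2]{KS} provides a stable map $F$ with $t$ cusps, with at most ${\rm n}(L)+\frac32t+1$ singular circles, with $W_F$ homotopy equivalent to a bouquet of ${\rm n}(L)$ spheres, and with
\[
{\rm ns}(F)=\crs(\overline L)+\tfrac32t-{\rm n}(L),\qquad
{\rm s}(F)\le 8\crs(\overline L)+6\ell t+t^2,\qquad
{\rm cf}(F)\le t+3,
\]
where $\ell\le t-1$ depends on the diagram. Ishikawa and Koda \cite{IK} obtained a fold map with ${\rm ns}(F)\le\crs(L)-2$, but their result bounds neither ${\rm s}(F)$ nor ${\rm cf}(F)$. We show that the simple crossings can be removed altogether.

\begin{thm}\label{main}
Let $M$ be obtained by Dehn surgery, with arbitrary rational coefficients, along a nontrivial link $L\subset S^3$. Then $M$ has a stable map $F\co M\to\R^2$ such that
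\begin{enumerate}[\rm (1)]
\item $F$ has no cusps,
\item $F$ has no simple crossings,
\item $F$ has at most $\crs(L)-2$ non-simple singularities, all of type \type{d},
\item if the surgery is integral, then $W_F\simeq\bigvee_{i=1}^{{\rm n}(L)}S^2$.
\end{enumerate}
In particular ${\rm d}(F)\le\crs(L)-2$.
\end{thm}

This bound is asymptotically optimal, even if cusps and double points of all types are allowed.

\begin{thm}\label{sharp}
For every $\ep>0$ and every sufficiently large $N$ there is a hyperbolic $3$-manifold $M$, obtained by integral surgery along a link $L$ with $\crs(L)\le N$, such that every stable map $F\co M\to\R^2$ satisfies
\[
{\rm d}(F)\ge(1-\ep)N .
\]
\end{thm}

At the cost of a constant factor in ${\rm d}(F)$, we can also make the fibers and the singular set as small as possible.

\begin{thm}\label{fibers}
There is a universal constant $C_0$ with the following property. Let $M$ be obtained by integral surgery along $L$, and let $\overline L$ be a connected diagram of $L$ with at least one crossing. Then $M$ has fold maps $F_1,F_2$ into $\R^2$ without simple crossings such that
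\begin{enumerate}[\rm (1)]
\item ${\rm d}(F_1)=4\crs(\overline L)$ and ${\rm cf}(F_1)\le3$, the map $F_1$ has no singularity of type \type{e}, its singular set has ${\rm n}(L)+1$ components, and $W_{F_1}\simeq\bigvee_{i=1}^{{\rm n}(L)}S^2$;
\item ${\rm d}(F_2)\le C_0\crs(\overline L)$ and ${\rm cf}(F_2)\le2$, and the singular set of $F_2$ consists of one definite and one indefinite fold circle.
\end{enumerate}
\end{thm}

\begin{rem}\noindent
\begin{enumerate}
\item By \cite{BdR}, every stable map on $M$ has an indefinite fold unless $M$ is $S^3$ or a connected sum of copies of $S^1\x S^2$. For all other $M$, therefore, two fiber components are necessary, and a fold map needs two singular circles. If $M$ is not a graph manifold, then by \cite{Sa} a fold map without type \type{e} singularities has one of type \type{d}. So the number $3$ in Theorem~\ref{fibers}(1) is optimal too.
\item We do not know whether the coefficient $1$ of Theorem~\ref{main} can be attained by maps with ${\rm cf}(F)\le 2$. Nor do we determine the best coefficient for ${\rm ns}(F)$ alone when simple crossings are allowed.
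\end{enumerate}
\end{rem}

For a negative knot $L$, let ${\rm TB}^-(L)$ be the largest Thurston--Bennequin number of a Legendrian front of $L$ with only negative crossings. The estimate ${\rm TB}^-(L)\le-\min\sqrt{{\rm d}(F)/28}$ of \cite{KS} now becomes linear.

\begin{cor}\label{tb}
If $M$ is obtained by surgery along a nontrivial negative knot $L$, then ${\rm TB}^-(L)\le-\min{\rm d}(F)-3$, where $F$ runs over the stable maps of $M$ into $\R^2$.
\end{cor}

Several ingredients come from earlier work. Our constructions start with the first step of \cite{KS}. The saving of two crossings is that of \cite{IK}, and we realize it by half twists like those in \cite{IcK, Ka25}. Maps with embedded singular set on graph manifolds were constructed in \cite{Sa, KiS}. The new point in Theorem~\ref{main} is that a torus lying over an arbitrary \emph{immersed} curve can be filled without creating any double point. Relating paths of Morse functions to mapping classes goes back to \cite{HT}, and maps with uniformly small fibers can also be obtained from open books, compare \cite{Gr10}. Theorem~\ref{fibers} combines small fibers with a linear bound.

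For Theorem~\ref{sharp} we decompose $M$ into blocks as in \cite{CT}, and we play planar separators against isoperimetric inequalities as in \cite{Gr09, La}. To lose no constant factor, we model $M$ on a plane graph which is extremal for the separator problem. The extremal constant then cancels, and we never need its value.

\section{Preliminaries}

\subsection{Fold maps}

Let $f_0\co S^3\to\C=\R^2$ be the map $(z,w)\mapsto z$. Its singular set is the definite fold circle $Z=\{w=0\}$, and over the open unit disk it is a trivial circle bundle. Any link diagram $\overline L$ in this disk is the image of a corresponding link $L\subset\{\operatorname{Re}w>0\}$. We use \cite[Lemma~2.3]{KS} in the form given in Step~1 of that paper.

\begin{lem}[Wrinkling along a link]\label{wrinkle}
Fix a coorientation of the immersed curve $\overline L$. There is a fold map $f_1\co S^3\to\R^2$, equal to $f_0$ on $L$ and outside a thin neighborhood of $L$, with indefinite fold set $L$ and definite fold set $Z\cup L'$. Here $L'$ is a push-off of $L$ whose image runs parallel to $\overline L$ on the chosen side. The crossings of $\overline L$ are singularities of type \type{d}. The complex $W_{f_1}$ is the unit disk with an annulus attached along each closed curve of $\overline L$, and its free edges are the images of $Z$ and $L'$.
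\end{lem}

We call a fold map $f\co E\to\R^2$ on a link exterior \emph{meridional} if near each boundary torus it has the form
\[
A\x S^1\longrightarrow A\overset{j}{\longrightarrow}\R^2,
\]
where $A$ is an annulus, $j$ is an immersion and the circles $\{pt\}\x S^1$ are meridians. For instance, deleting the preimage of an open collar of $q_{f_1}(L')$ makes $f_1$ a meridional map on the exterior of $L'$.

\begin{lem}[Filling without crossings]\label{fill}
Let $f\co E\to\R^2$ be a meridional map on the exterior of an $n$-component link, and let $M$ be obtained by rational surgery along this link. There is a fold map $F\co M\to\R^2$ which agrees with $f$ on $E$ minus a collar of $\del E$, and whose additional singular set is embedded by $F$ into the complement of the singular values of $f$. If the surgery is integral, then $\chi(W_F)=\chi(W_f)+n$.
\end{lem}

\begin{proof}
We use the following observation. Suppose that $P(\theta,z)\in\C$ is holomorphic in $z$ and has a nondegenerate critical point $z(\theta)$ with critical value $v(\theta)$. By the Morse lemma with parameters, $P=v(\theta)+\zeta^2$ in a suitable coordinate $\zeta$. Hence $P$ has an indefinite fold wherever $v'(\theta)\ne0$.

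We fill the boundary tori one at a time. Orient $A$ by means of $j$, and parametrize its core by $\gamma\co S^1\to A$ so that $\del E$ lies on the left. A partial sum $R(z)=\sum_{|k|\le m}c_kz^k$ of the Fourier series of $j\circ\gamma$ is $C^1$-close to $j\circ\gamma$ on the unit circle. Perturb the rational function $R$ so that it has simple poles and nondegenerate critical points, and so that its critical values are distinct and avoid the singular values already present.

On the boundary of the unit disk $D$ we have $R=j\circ\gamma'$ for an embedded curve $\gamma'\subset A$ close to $\gamma$. Near this curve both $R$ and $j$ are orientation preserving local diffeomorphisms. So we may replace the part of $A$ to the left of $\gamma'$ by $D$, and $j$ and $R$ fit together smoothly. Accordingly we glue in $D\x S^1$ and map it to $\C\cup\{\infty\}$ by $(z,\theta)\mapsto R(z)$. The choice of the bundle isomorphism over $\del D$ realizes any integral surgery coefficient. We now correct this map near finitely many circles. Below, $\beta$ is a cutoff function and $\ep>0$ is small.

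\emph{Critical points.} In a local coordinate $R=a+z^2$. Replace it by
\[
a+z^2+\ep\beta(|z|)e^{i\theta},
\]
where $\beta=1$ near $0$. The singular set is $\{z=0\}$. It is an indefinite fold, embedded onto a small circle around $a$.

\emph{Poles.} In a local coordinate $z=\rho e^{i\phi}$, $\rho\le\rho_0$, we have $R=\rho^{-1}e^{-i\phi}$. Choose a function $\lambda(\rho)$ which equals $\rho$ near $0$ and $\rho^{-1}$ near $\rho_0$, and whose only critical point is a nondegenerate maximum. Replace $R$ by
\[
\bigl(\lambda(\rho)+\ep\beta(\rho)\cos\theta\bigr)e^{-i\phi},
\]
where $\beta$ is supported in $(0,\rho_0)$ and equals $1$ near that maximum. As a function of $(\rho,\theta)$, the first factor has one maximum, one saddle and no other critical point. We get a definite and an indefinite fold circle, embedded onto the round circles of radii $\max\lambda\pm\ep$. We take $\max\lambda$ so large that these enclose all earlier singular values.

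In the space of fiber components, the first correction replaces a disk by a disk and an annulus joined along a circle. The second replaces a disk by a disk and two annuli joined along a circle. Neither changes the Euler characteristic. This proves the lemma for integral surgeries.

\emph{Other slopes.} Choose a small disk $U\subset D$, away from the corrections, which $R$ embeds onto a round disk free of singular values. Replace the projection on $U\x S^1$ by the map
\[
P_{p,q}\co S^1\x D^2\to D^2,\qquad P_{p,q}(\theta,z)=e^{iq\theta}z^p,\qquad \gcd(p,q)=1,
\]
gluing by an isomorphism of the circle bundles on the boundaries. By the choice of $q$ and of this isomorphism, any slope meeting the fiber $p$ times becomes the meridian. It remains to perturb $P_{p,q}$ near $\{z=0\}$ to a fold map whose singular set is embedded into the plane.

For $p=1$ the map is a submersion. For $p\ge2$ choose $r,s$ with $pr-qs=1$ and $0<s<p$, and add the term $\ep\beta(|z|)e^{ir\theta}z^s$. The singular points with $z\ne0$ are the solutions of $pe^{iq\theta}z^{p-s}=-\ep se^{ir\theta}$, and they are nondegenerate critical points in $z$. Since $p-s$ and $r-q$ are coprime, they form the single circle
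\[
\theta=(p-s)\tau,\qquad z=z_0e^{i(r-q)\tau},\qquad \tau\in\R/2\pi\mathbb Z .
\]
The critical value is a nonzero constant times $e^{i(pr-qs)\tau}=e^{i\tau}$. So this circle is an indefinite fold, embedded onto a circle around $0$. Near $\{z=0\}$ a change of the coordinate $z$ turns the new map into $P_{s,r}$. We conclude by induction on $p$, working in ever smaller neighborhoods.
\end{proof}

Let $\Si$ be the orientable surface of genus two with two boundary circles. A Morse function $h\co\Si\to[0,1]$ is \emph{standard} if $h^{-1}(0)$ and $h^{-1}(1)$ are the boundary circles, the critical points are four saddles at distinct levels, and the regular levels have successively $1,2,1,2,1$ components. We assume that all our functions agree near $\del\Si$.

A path $h_t$ of Morse functions is \emph{admissible} if it is standard except at finitely many times, at which two saddle values cross transversally and the fold map $(t,p)\mapsto(t,h_t(p))$ has a singularity of type \type{e}. All fibers of this map have at most two components. If the saddles are numbered by height, an admissible path induces a permutation of $\{1,2,3,4\}$.

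\begin{lem}[Joining standard functions]\label{paths}
Any two standard functions are joined by an admissible path inducing any prescribed permutation.
\end{lem}

\begin{proof}
Fix a standard function $h$. We use two facts from the elementary classification of Morse functions on surfaces. First, every standard function can be deformed through standard functions to $h\circ\varphi$ for a diffeomorphism $\varphi$ fixing $\del\Si$. Second, standard functions with isotopic systems of level curves can be so deformed into each other.

The mapping classes $\varphi$ for which $h$ and $h\circ\varphi$ are joined by an admissible path form a subgroup $H$. We first show that $H$ is the whole mapping class group. It contains the Dehn twists along level curves, because these have representatives preserving $h$. Let $a_1,a_1'$ and $a_2,a_2'$ be the circles of the lower and of the upper disconnected level.

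The part $\Si_1\subset\Si$ below the middle level is a torus with two holes. We identify $h|_{\Si_1}$, up to reparametrization of the target, with the member $t=\frac14$ of the family
\[
k_t=(1+t)\cos x+(1-t)\cos y,\qquad |t|\le\tfrac14,
\]
on the subsurfaces $\{|k_t|\le1\}$ of the torus. The saddle values are $\pm2t$. So this family gives an admissible path with one crossing from $h$ to a function $h'$. The zero level is isotopic to $\{x=\pm\pi/2\}$ for $t>0$ and to $\{y=\pm\pi/2\}$ for $t<0$. Thus $h'$ has a level curve $b_1$ meeting each of $a_1,a_1'$ once. The path from $h$ to $h'=h'\circ T_{b_1}$ and on to $h\circ T_{b_1}$ shows that the Dehn twist $T_{b_1}$ lies in $H$. Note that this path induces the trivial permutation. The upper half of $\Si$ gives a curve $b_2$ in the same way.

The part of $\Si$ between the two disconnected levels is a sphere with four holes. There we use the family
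\[
k_t=xy+tz,\qquad |t|\le\tfrac18,
\]
on the subsurfaces $\{|k_t|\le\frac14\}$ of the unit sphere. The saddles are the poles, with values $\pm t$, and the holes contain the two maxima and the two minima. The zero level bounds a neighborhood of an arc joining the maxima. This arc passes through the north pole for $t>0$ and through the south pole for $t<0$. The two arcs differ by a Dehn twist along the great circle $e=\{x=0\}$, so $T_e\in H$. The curve $e$ meets each of $b_1,b_2$ once, and $a_1,b_1,e,b_2,a_2$ is a chain.

Cap off $h^{-1}(0)$ by a disk with a marked point. If the point is forgotten, the twists along our chain generate the mapping class group of the capped surface \cite[Chapter~4]{FM}. Since $H$ contains the boundary twists, by the Birman exact sequence it suffices to obtain all point pushes. The loops whose pushes come from $H$ form an $H$-invariant subgroup of the fundamental group. Because of $T_{a_1}T_{a_1'}^{-1}$, this subgroup contains a loop $\alpha$ parallel to $a_1$. Applying $T_{b_1},T_e,T_{b_2}$ in turn, we see that it contains loops which run along the chain and go once around $b_1$, $e$ and $b_2$, respectively. These four loops generate, since the capped surface deformation retracts to $\alpha\cup b_1\cup e\cup b_2$. So $H$ is the whole group, and any two standard functions are joined by an admissible path.

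The same argument shows that the mapping class group of $\Si_1$ is generated by $T_{b_1}$ and twists along level curves. We have $h'=h\circ\varphi$ with $\varphi$ supported in $\Si_1$. Hence $h$ is also joined to $h'$ by a path with trivial permutation, and some admissible loop at $h$ induces $(12)$. Likewise some loop induces $(34)$. This holds at every standard function, so conjugation by the path on the four-holed sphere yields $(13)$. These transpositions generate the symmetric group.
\end{proof}

\subsection{Widths of graphs and of hyperbolic manifolds}

Graphs may have loops and multiple edges. For a set $A$ of vertices of a finite graph $G$, let $\de(A)$ be the number of edges between $A$ and its complement. A \emph{sweep} is a sequence of vertex sets from $\emptyset$ to $V(G)$ in which consecutive sets differ in at most one vertex. The \emph{width} $w(G)$ is the minimum over all sweeps of the largest value of $\de$.

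Let $\omega(v)$ be the largest width of a $4$-regular plane graph with at most $v$ vertices. It is attained by a connected graph.

\begin{lem}[Extremal graphs]\label{graphs}
The limit $\kappa=\lim_{v\to\infty}\omega(v)/\sqrt v$ exists, and $0<\kappa<\infty$. For every $\ep>0$ and all large $x$ there is a connected $4$-regular graph $G$ with at most $\ep x$ vertices which can be drawn in the plane with at most $x$ crossings and satisfies $w(G)\ge(1-\ep)\kappa\sqrt x$.
\end{lem}

\begin{proof}
Let $\kappa$ be the upper limit. Recursive use of the planar separator theorem \cite{LT} gives $\kappa<\infty$, and square grids give $\kappa>0$.

Let $\Ga$ be a connected $4$-regular plane graph. We claim that two vertex sets $A,B$ with $|A\triangle B|\le J$ can be joined, by changing one vertex at a time, through sets with
\begin{equation}\label{interp}
\de\le\max\{\de(A),\de(B)\}+CJ^{2/3},
\end{equation}
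where $C$ is universal. Indeed, by \cite[Theorem~2]{LT} we can delete $O(J/\sqrt r)$ edges from the subgraph induced on $A\triangle B$ so that the remaining components have at most $r$ vertices each. If the deleted edges are not counted, the effects on $\de$ of switching these components add up. Switch them in order of increasing effect. The resulting sequence of values is convex, so it is largest at one end. While a component is being switched, $\de$ changes by at most $4r$. Taking $r=J^{2/3}$ proves the claim.

Regard $\Ga$ as a union of immersed circles and draw $m$ parallel copies $\Ga_1,\dots,\Ga_m$ of it. Near each vertex they form an $m\x m$ grid, whose point $(i,i)$ is the self-crossing of $\Ga_i$. Let $\Ga^{(m)}$ be the plane graph having all grid points as vertices. Let $\Ga^{[m]}$ consist of the same curves, with only the points $(i,i)$ and $(i,i+1)$ as vertices; the other grid points are crossings of its drawing. Both graphs are connected and $4$-regular.

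For a vertex set $A$ of either graph, let $A^i\subset V(\Ga)$ consist of the vertices whose grid point $(i,i)$ lies in $A$. Let $\de_i(A)$ be the contribution of the edges in $\Ga_i$ to $\de(A)$, so that $\de(A^i)\le\de_i(A)$. Take an optimal sweep, of width $my$ say, and for each of its sets $A$ choose $i$ with $\de_i(A)\le y$. The chosen sets $A^i$ run from $\emptyset$ to $V(\Ga)$. Let $A^i$ and $B^j$ be two consecutive ones.

In $\Ga^{(m)}$, the points $(i,i)$ and $(j,j)$ of each grid are joined inside that grid by a path in $\Ga_i\cup\Ga_j$. Hence $|A^i\triangle A^j|\le\de_i(A)+\de_j(A)\le2y+4$, and so $|A^i\triangle B^j|\le2y+5$. By \eqref{interp},
\begin{equation}\label{full}
w(\Ga)\le y+C(2y+5)^{2/3}\qquad\text{for } y=w(\Ga^{(m)})/m .
\end{equation}
In $\Ga^{[m]}$ the same two points are still joined inside the grid. Hence $|A^i\triangle A^j|\le\de(A)\le my$, and
\begin{equation}\label{sparse}
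w(\Ga)\le y+C(my+1)^{2/3}\qquad\text{for } y=w(\Ga^{[m]})/m .
\end{equation}

Choose $\Ga$ with a large number $v$ of vertices and with $w(\Ga)\ge(1-\ep)\kappa\sqrt v$. By \eqref{full}, $\omega(m^2v)\ge(1-\ep)^2\kappa\sqrt{m^2v}$ for all $m$. As $\omega$ is nondecreasing, the limit exists.

Finally fix $m\ge2/\ep$, let $\Ga$ attain $\omega(\lfloor x/m^2\rfloor)$, and put $G=\Ga^{[m]}$. This graph has at most $\ep x$ vertices and at most $x$ crossings. By \eqref{sparse}, $w(G)\ge(1-o(1))\kappa\sqrt x$ as $x\to\infty$.
\end{proof}

We write $\TV(u)$ for the total variation of a function $u$ on a Riemannian manifold. For smooth $u$ it is $\int|\nabla u|$.

\begin{lem}[Straightening a stable map]\label{straight}
There is a universal constant $V_0$ with the following property. If $F$ is a stable map from a closed oriented hyperbolic $3$-manifold $M$ to $\R^2$, then there are integer valued functions $u_0=0,u_1,\dots,u_k=1$ in $L^1(M)$ such that
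\[
\TV(u_j)\le2\pi\bigl(\omega({\rm d}(F))+8\bigr),\qquad \|u_{j+1}-u_j\|_{L^1}\le V_0 .
\]
\end{lem}

\begin{proof}
The components of the singular value set which contain double points form a $4$-regular plane graph $\Ga$ with ${\rm d}(F)$ vertices. Let $K\subset W_F$ be the image of the singular set. Make $K$ a graph without loops whose vertices include the cusps and the points over double points.

The graph $K$ arises from $\Ga$ by subdividing edges, splitting the simple crossings and adding disjoint cycles. Assign the subdivision points of each edge of $\Ga$ to one of its ends. Sweep the cycles first. Then follow an optimal sweep of $\Ga$, switching the copies of a vertex and then its assigned points in their order along the edges. During such a move at most four edges of $\Ga$ are affected, and each is cut at most twice. Therefore $w(K)\le\omega({\rm d}(F))+8$.

The preimage of a regular neighborhood of $K$ is bounded by a union $\mathcal T$ of tori. The rest of $M$ consists of products $B\x S^1$, where $B$ is a compact surface with boundary. Over a transversal to each edge of $K$ lies a pair of pants or a disk, according as the fold is indefinite or definite. These \emph{cutting surfaces} divide the preimage of the neighborhood into blocks $Q_v$, one for each vertex $v$ of $K$. By the classification of singular fibers \cite{Le}, there are finitely many types of blocks.

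Fix triangulations of a model disk and a model pair of pants in which all but at most two triangles have an edge on the boundary. (For the pants, use five triangles and one vertex on each boundary circle.) Identify every cutting surface with its model. There are finitely many identifications up to isotopy. Hence $[Q_v,\del Q_v]$ is represented by an integral singular chain $z_v$ with a universally bounded number of simplices, whose boundary is the signed sum of the model chains plus a chain in $\mathcal T$.

The stabilizer in $\pi_1(M)$ of a component of the preimage of $\mathcal T$ in $\Hy^3$ is abelian. So it is trivial or cyclic, and it fixes a point at infinity. Thus there is an equivariant, discontinuous map $\psi\co\Hy^3\to\Hy^3\cup\del\Hy^3$ which is constant on each such component and is the identity elsewhere.

For a singular simplex $\sigma$ of dimension $2$ or $3$ in $M$, take the oriented geodesic simplex spanned by the $\psi$-images of the vertices of a lift, and let $\st(\sigma)$ be its projection to $M$ as a current. In dimension $2$ its mass is at most $\pi$. In dimension $3$ it is an integer valued function, whose $L^1$-norm is at most the volume of the regular ideal tetrahedron. We have $\del\st=\st\del$ on $3$-chains, and $\st$ vanishes on boundaries of $4$-chains. It also vanishes on every simplex with an edge in $\mathcal T$. Hence it induces a homomorphism $H_3(M,\mathcal T)\to L^1(M)$.

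This homomorphism sends $[M]$ to the constant $1$. Indeed, ordinary straightening does so, and by the prism construction the value on an absolute cycle does not depend on $\psi$. It sends the class of each $B\x S^1$ to $0$. Indeed, covering maps of $S^1$ represent all multiples of this class by chains with the same number of simplices, so their images are bounded in $L^1$. Consequently $\sum_v\st(z_v)=1$.

For $A\subset V(K)$ put $u_A=\sum_{v\in A}\st(z_v)$. The boundary of this current consists of at most two ideal triangles for each edge leaving $A$, so $\TV(u_A)\le2\pi\de(A)$. An optimal sweep of $K$ gives the required functions.
\end{proof}

The next lemma provides a hyperbolic piece which behaves like a vertex of a graph: separating its boundary components from each other costs almost as much area as cutting along them.

\begin{lem}[A hyperbolic vertex]\label{vertex}
There are closed oriented hyperbolic surfaces $S$ of arbitrarily large genus with the following property. For every $\eta>0$ there exist
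\begin{itemize}
\item a compact connected oriented hyperbolic $3$-manifold $X$ whose boundary is totally geodesic and consists of two copies $S_1,S_2$ of $S$ and two copies $S_3,S_4$ of $-S$,
\item disks $\Delta_i\subset S_i$ of area at most $1$, and
\item a probability measure $\mu\le\eta\vol$ on $X$,
\end{itemize}
such that every smooth function $u$ on $X$, with mean $\bar u=\int u\,d\mu$, satisfies
\begin{equation}\label{poincare}
\int_X|u-\bar u|\,d\mu\le\eta\TV(u),\qquad
\sum_{i=1}^4\int_{S_i-\Delta_i}|u-\bar u|\le(1+\eta)\TV(u).
\end{equation}
\end{lem}

\begin{proof}
Let $\Hy^3/\Pi$ be a closed oriented hyperbolic manifold containing a closed orientable totally geodesic surface, for instance a double. Let $S=P/\Lambda_0$ be a finite cover of this surface, where $P\subset\Hy^3$ is a plane and $\Lambda_0<\Pi$. Fix a point $o\in\Hy^3$ and a radius $r$, smaller than the injectivity radius of $S$, for which disks have area at most $1$.

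Choose $\gamma_1,\dots,\gamma_4\in\Pi$ with distinct attracting fixed points, and with two repelling fixed points strictly on each side of $P$. Put $P_i=\gamma_i^nP$ and $\Lambda_i=\gamma_i^n\Lambda_0\gamma_i^{-n}$ for a large $n$. Let $\Delta_i\subset P_i$ be the disk of radius $r$ around the point nearest to $o$. Let $O_i$ be the union of the normal rays issuing from $\Delta_i$ on the side of $o$. It contains a half-space whose distance from $P_i$ depends only on $r$. Hence, as $n\to\infty$, the complements of the $O_i$ shrink to four distinct points at infinity.

The group $\Lambda_i$ has a fundamental domain containing $O_i$, namely the preimage of a Dirichlet polygon under the projection to $P_i$. By Klein's combination theorem, the intersection of these four domains is a fundamental domain for $\Lambda=\langle\Lambda_1,\dots,\Lambda_4\rangle$. So $\Hy^3/\Lambda$ contains a submanifold $Y$ bounded by the surfaces $S_i=P_i/\Lambda_i$, with the orientations in the statement. It is the union of $\bigcap O_i$ and of four disjoint products
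\[
(S_i-\Delta_i)\x[0,\infty),\qquad\text{with metric } dt^2+\cosh^2t\;g_S .
\]
Its boundary at infinity $T$ is a connected sum of four copies of $S$. In particular $T$ is closed and connected.

The coordinate $x=e^{-t}$ and the four product structures extend to a collar $T\x[0,x_1]$ of $T$ in the conformal compactification of $Y$. Let $g_T$ be a metric on $T$ extending the metrics on the $S_i-\Delta_i$, and put $g_0=g_T+dx^2$. On the collar the hyperbolic metric is uniformly equivalent to $x^{-2}g_0$.

For small $\tau>0$, let $\mu$ be the normalized $g_0$-volume on $T\x[\tau,2\tau]$. On this set $\mu\le C\tau^2\vol$ and $|du|_{g_0}\le C\tau^{-1}|\nabla u|$. Here and below the constants do not depend on $\tau$. Since $T$ is connected, the Poincar\'e inequality for the product gives
\[
\int|u-\bar u|\,d\mu\le C\int|du|_{g_0}\,d\mu\le C'\tau\int_{Y_\tau}|\nabla u|,
\]
where $Y_\tau=Y-T\x(0,\tau)$. For $p\in S_i-\Delta_i$ and $x\in[\tau,2\tau]$ we have
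\[
|u(p)-\bar u|\le\int_0^{-\log\tau}|\del_tu|\,dt+|u(p,x)-\bar u| ,
\]
where the integral is taken along the normal ray from $p$. Average over $x$, integrate over $p$ and sum over $i$. As $\cosh^2t\ge1$ and the four products are disjoint, the result is at most $(1+C''\tau)\int_{Y_\tau}|\nabla u|$. For small $\tau$, therefore, $\mu\le\eta\vol$ and \eqref{poincare} holds on $Y_\tau$.

Finitely generated subgroups of $\Pi$ are separable \cite{Ag}. So by \cite{Sc} the compact set $Y_\tau$ embeds in a finite cover of $\Hy^3/\Pi$. Cut this cover along $S_1,\dots,S_4$, and glue the four sides not facing $Y_\tau$ in pairs by orientation reversing isometries. The component $X$ containing $Y_\tau$ has the required properties.
\end{proof}

\section{Proof of the results}

\subsection{Construction of a map without simple crossings}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct a meridional map on the exterior of $L$ and then fill it.

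\subsection*{Step 1}
Take an oriented diagram of $L$ on $S^2$ with $\crs(L)$ crossings. Among the Seifert circles which meet a crossing choose an innermost one, and move any crossingless components out of the disk it bounds. This disk is then a face, and we make it the outer face. Each crossing joins two different Seifert circles. Let $k$ be the number of crossings on the chosen circle. If $k=1$, the diagram has a removable kink, so $k\ge2$.

Smoothing these $k$ crossings leaves the outer circle and, inside it, a diagram $\overline L_0$ with $\crs(L)-k$ crossings. We identify the outer circle with $f_0(Z)$. At each smoothed crossing the two strands have the same direction. So one coorientation of $\overline L_0$ points towards the outer circle at all $k$ places. Apply Lemma~\ref{wrinkle} to $\overline L_0$ with this coorientation. The resulting map $f_1$ has definite fold set $Z\cup L_0'$.

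\subsection*{Step 2}
We restore the $k$ crossings without changing the indefinite singular values. At each smoothed crossing draw a short arc which starts on the outer circle and ends just after crossing $\overline L_0$. Its preimage is a disk $\Delta$ meeting each of $Z$ and $L_0'$ once. The link $L$ is obtained from $Z\cup L_0'$ by inserting a half twist of the appropriate sign along each such disk.

Delete the preimages of open collars of all free edges of $W_{f_1}$. This gives a meridional map on the exterior of $Z\cup L_0'$. Each $\Delta$ becomes a pair of pants $P$, near which the map has the form $(x,p)\mapsto(x,h(p))$ for a Morse function $h$ on $P$ with one saddle. By enlarging the collar of $q_{f_1}(Z)$ along the arc, we arrange that $h$ has the same value on the two meridians in $\del P$.

Then both half twists of $P$ have representatives which preserve $h$ and are the identity near $\del\Delta$. Namely, rotate $P$ by $\pi$ so as to exchange its two legs, and undo the rotation, in either direction, along the level circles near $\del\Delta$. Cut along each $P$ and reglue by the appropriate half twist. The map descends to a meridional map $f$ on the exterior of $L$.

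The singular value set of $f$ is $\overline L_0$, and its $\crs(L)-k$ double points are of type \type{d}. The complex $W_f$ arises from a contractible complex by cutting and regluing along tripods, so $\chi(W_f)=1$.

\subsection*{Step 3}
Lemma~\ref{fill} gives a fold map $F$ on $M$ with no further double points. This proves (1), (2) and (3).

The group $\pi_1(M)$ is normally generated by meridians of $L$, which $q_F$ maps to points. Since $q_F$ has connected fibers, it is surjective on fundamental groups. Hence the $2$-complex $W_F$ is simply connected. For an integral surgery $\chi(W_F)=1+{\rm n}(L)$, and (4) follows.
\end{proof}

\begin{rem}
We can also apply Lemmas~\ref{wrinkle} and \ref{fill} directly to any diagram $\overline L$. Then $L$ is part of the indefinite fold set, as in \cite[Theorem~1.2(8)]{KS}, and the singular value set is the disjoint union of $\overline L$ and some embedded circles.
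\end{rem}

\begin{proof}[Proof of Corollary~\ref{tb}]
The Thurston--Bennequin number of a front is its writhe minus half the number of its cusps. A front of $L$ with only negative crossings has writhe at most $-\crs(L)$ and at least two cusps. Hence ${\rm TB}^-(L)\le-\crs(L)-1$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Maps with small fibers}

\begin{proof}[Proof of Theorem~\ref{fibers}]
We change the diagram so that it bounds immersed disks, and then modify the resulting map where the disks overlap.

\subsection*{Step 1}
Below $L$ place a trivial link whose projection is a parallel copy of $\overline L$. To do so, put its components in different horizontal layers, and let each descend from a base point and return by an almost vertical segment. Join each component of $L$ to its copy by an almost vertical band at the base point, and call the result $L^*$. The lowest added component is an unknotted connected summand and can be retracted. By induction, $L^*$ is isotopic to $L$.

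The diagram of $L^*$ has $4\crs(\overline L)$ crossings. It is the boundary of ${\rm n}(L)$ thin immersed rectangles, which we call \emph{strips}. Each strip follows a component of $\overline L$ except for a short gap. The strips overlap only in pairs, at the crossings of $\overline L$.

\subsection*{Step 2}
Apply Lemma~\ref{wrinkle} to $L^*$ with the coorientation pointing into the strips, and pass to the meridional map on the exterior of the push-off. For each strip $B$, glue in $B\x S^1$ and map it to the plane by the immersion of $B$, choosing the bundle isomorphism which gives the required surgery coefficient. This creates no singular points.

We obtain a fold map $F_1$ on $M$ with singular set $Z\cup L^*$. It has $4\crs(\overline L)$ double points, all of type \type{d}. The complex $W_{F_1}$ is the unit disk with the strips attached along their boundaries. So it is homotopy equivalent to a bouquet of ${\rm n}(L)$ spheres, and it has at most three points over any point of the plane. This proves (1).

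\subsection*{Step 3}
Around each crossing of $\overline L$ choose a square $[0,1]^2$ such that both strips enter on the left and leave on the right, and the four fold arcs are graphs over the first coordinate. Outside the squares, the fibers of $F_1$ have at most two components.

Over a square, $F_1$ has the form $(t,p)\mapsto(t,h_t(p))$ on $[0,1]\x\Si$. Here $h_0$ and $h_1$ are standard, and $h_t$ is independent of $t$ near $\del\Si$ and near $t=0,1$. Up to diffeomorphism, this map depends only on the four crossings of $L^*$ in the square. It does not depend on the surgery coefficients, since the twisting of the gluing maps can be placed outside the squares. Thus there are finitely many local models.

For each model and each of the $24$ permutations, fix an admissible path from $h_0$ to $h_1$ by Lemma~\ref{paths}. Let $C_0$ be the largest number of crossings in these paths. Replacing $h_t$ by one of these paths over every square gives a fold map $F_2$ on $M$ with
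\[
{\rm s}(F_2)=0,\qquad {\rm cf}(F_2)\le2,\qquad {\rm d}(F_2)\le C_0\crs(\overline L).
\]

Choose the permutations so that the number of indefinite fold circles is smallest. Then the four fold arcs over any square lie on one circle, for otherwise a transposition would merge two circles. Every indefinite fold circle passes through a square, and the strips connect all squares because $\overline L$ is connected. Hence there is only one such circle. This proves (2).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take a surface $S$ of large genus $g$ from Lemma~\ref{vertex}. Choose $\eta>0$ so small that
\begin{equation}\label{eta}
\eta V_0<\frac14,\qquad
\frac{1+\eta}{4\pi(g-1)-2}+20\eta\le\frac1{2\pi(2g-3)},
\end{equation}
and fix the corresponding $X$ and $\mu$.

Let $G$ be a connected $4$-regular graph. Orient it along an Euler tour, so that each vertex has two outgoing and two incoming edges. Take a copy $X_v$ of $X$ for each vertex $v$. For each edge, glue a copy of $S$ at its tail to a copy of $-S$ at its head by the identity. The result is a closed oriented hyperbolic manifold $M_G$.

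\subsection*{Step 1}
We show that if $G$ is drawn with at most $x$ crossings, then $M_G$ is an integral surgery along a link $L$ with
\begin{equation}\label{upper}
\crs(L)\le4g^2x+C_X|V(G)|,
\end{equation}
where $C_X$ depends only on $X$.

Fix $g$ disjoint curves in $S$ with connected planar complement. Attach $2$-handles along these curves to all four boundary components of $X$. We get a manifold $X'$ bounded by four spheres, each containing $2g$ endpoints of cocores.

Perform surgery, with the surface framing, along the $g$ curves in every gluing surface of $M_G$. The result is the union of copies of $X'$ glued along $G$, and the dual link is the union of the cocores. So $M_G$ is recovered by integral surgery along the cocores. By the Lickorish--Wallace theorem, $X'$ in turn is an integral surgery along a link in $S^3$ minus four balls. We may assume that the cocores avoid the surgery tori. Together with this link they form a fixed tangle $\Theta$.

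The sphere $S^3$ minus four balls is the double of a ball $B$ along the complement of four disks in $\del B$. We choose these disks to correspond under the gluings and to contain the endpoints of $\Theta$. By general position we can isotope $\Theta$ into $B$. The copies of $B$ form a handlebody $H$ with spine $G$. Thus $M_G$ is an integral surgery on the double of $H$, along the link in $H$ formed by the copies of $\Theta$.

Embed $H$ in $S^3$ along the drawing of $G$, so that the $2g$ strands over each edge have parallel projections. Each crossing of $G$ contributes $4g^2$ crossings. Each vertex contributes a bounded number, since there are finitely many ways to arrange its four edges.

Add a small $0$-framed circle around each edge outside a spanning tree, at the cost of $4g$ crossings each. Surgery along these circles turns $S^3$ into the double of $H$. Indeed, the corresponding meridian disks of $H$ extend to disjoint spheres, and cutting along these spheres gives $S^3$ minus balls. There $H$ becomes a ball meeting each boundary sphere in one disk, so its complement is a ball too. Hence the complement of $H$ in the surgered manifold is a handlebody with the same meridians. This proves \eqref{upper}.

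\subsection*{Step 2}
We show that every stable map $F\co M_G\to\R^2$ satisfies
\begin{equation}\label{lower}
\omega({\rm d}(F))+8\ge(2g-3)\,w(G).
\end{equation}

For a function $u$ on $M_G$, let $\bar u_v$ be its $\mu$-mean on $X_v$. Suppose first that $u$ is smooth. On the gluing surface of an edge $vv'$ we have $|\bar u_v-\bar u_{v'}|\le|u-\bar u_v|+|u-\bar u_{v'}|$. Integrate over the complement of the two disks in this surface and sum over the edges. By \eqref{poincare},
\begin{equation}\label{edges}
\sum_{vv'}|\bar u_v-\bar u_{v'}|\le\frac{1+\eta}{4\pi(g-1)-2}\TV(u),\qquad
\sum_v\int_{X_v}|u-\bar u_v|\,d\mu\le\eta\TV(u).
\end{equation}
By smooth approximation, these inequalities hold for all $u$ of bounded variation.

Now let $u$ be integer valued, and let $n_v$ be an integer nearest to $\bar u_v$. The second inequality gives $\sum_v|\bar u_v-n_v|\le\eta\TV(u)$. Hence the set $\{v:n_v\ge1\}$ has
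\[
\de\le\sum_{vv'}|n_v-n_{v'}|\le\sum_{vv'}|\bar u_v-\bar u_{v'}|+4\eta\TV(u).
\]
Call a vertex set $A$ \emph{compatible} with $u$ if
\[
\{v:\bar u_v\ge\tfrac34\}\subset A\subset\{v:\bar u_v>\tfrac14\}.
\]
Such a set differs from $\{v:n_v\ge1\}$ only at vertices with $|\bar u_v-n_v|>\frac14$. There are at most $4\eta\TV(u)$ of these, and each changes $\de$ by at most $4$. By \eqref{eta} and \eqref{edges}, every compatible set satisfies
\[
\de(A)\le\frac{\TV(u)}{2\pi(2g-3)} .
\]

Take the functions $u_j$ of Lemma~\ref{straight}, and let $A_j$ be the set of vertices at which the mean of $u_j$ exceeds $\frac12$. These sets run from $\emptyset$ to $V(G)$. Since $\mu\le\eta\vol$, the means of $u_j$ and $u_{j+1}$ at any vertex differ by at most $\eta V_0<\frac14$. Therefore every set between $A_j\cap A_{j+1}$ and $A_j\cup A_{j+1}$ is compatible with $u_j$. Passing from $A_j$ to $A_{j+1}$ one vertex at a time gives a sweep of $G$ which proves \eqref{lower}.

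\subsection*{Step 3}
Let $\ep'>0$, and for large $N$ put $x=\lfloor N/(4g^2+C_X\ep')\rfloor$. Let $G$ be the graph given by Lemma~\ref{graphs} for $\ep'$ and $x$. By \eqref{upper}, $M_G$ is an integral surgery along a link with at most $N$ crossings. By \eqref{lower}, every stable map $F$ on $M_G$ satisfies
\[
\omega({\rm d}(F))+8\ge(2g-3)(1-\ep')\kappa\sqrt x .
\]
Since $\omega(v)=(\kappa+o(1))\sqrt v$ and $0<\kappa<\infty$, the constant $\kappa$ cancels. As $N\to\infty$ we obtain, uniformly in $F$,
\[
{\rm d}(F)\ge(1-o(1))\,\frac{(2g-3)^2(1-\ep')^2}{4g^2+C_X\ep'}\,N .
\]
Choosing first $g$ large and then $\ep'$ small makes the fraction larger than $1-\ep$. This finishes the proof.
\end{proof}

\end{document}
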